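# Diffusion Selects a Unique Cluster Ratio in Globally Coupled Oscillatory Media: Proof and Closed Form

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak diffusion appears to single out one size ratio among the many two-cluster states of a globally coupled oscillatory medium. This has so far been explained by a formal energy argument for a truncated scalar model of identical oscillators. We prove the selection for the full complex Ginzburg–Landau equation with mean-field coupling, near the cluster singularity and for every shear $C_2>1/\sqrt3$. We construct frequency-locked two-domain patterns, also in the presence of a frequency gradient, and show that they are exponentially stable. For identical oscillators, only one ratio of stable clusters survives the limit of vanishing diffusion, in any space dimension. On an interval, all stable locked states near synchrony converge to this state or to synchrony. The ratio is given in closed form, together with a first correction that lies beyond the cubic model.

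## 1 Introduction

Electrodes and catalytic surfaces often oscillate under two kinds of coupling at once. A common circuit or gas phase links all points, while transport links neighbors. Strong global coupling can split such a medium into domains of different amplitude, which raises the question of what fixes their sizes.

Without transport, the sizes are not fixed. Mean-coupled Stuart–Landau oscillators have many coexisting two-cluster states [2], organized by a codimension-two point called the cluster singularity [3]. Near this point they obey a cubic center-manifold equation [4] with gradient structure [5]. Kemeth, Haugland and Krischer observed numerically that weak diffusion removes the multistability, and left open what determines the surviving state [3].

Thomé, Murakami and Krischer [1] found tunable bimodal amplitude patterns in silicon electrodissolution and reproduced them with a heterogeneous complex Ginzburg–Landau equation (CGLE). To explain the ratio, they dropped the heterogeneity, added diffusion to the one-dimensional cubic equation, and minimized a functional over step profiles. The prediction was tested against simulations of that reduced equation. Later work addressed the loss of frequency locking [6].

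The idea that a front moves until global feedback stops it is classical for bistable media [7, 8] and appears in phase models of clustering [9]. Existence and stability of such layers are known for mass-conserving systems [10], and stationary structures of the externally forced CGLE were studied in [11]. The mean-field CGLE, however, has no conserved mass and no known Lyapunov functional, and its forcing and frequency are themselves unknown.

Here we treat this equation without truncation, uniformly as the diffusion tends to zero. We adapt the splitting of an eigenfunction into layer and bulk parts [12], the sliding method [13], and the instability argument for cooperative systems [14].

Section 2 states the results. Section 3 constructs the patterns and proves their stability. Section 4 establishes the selection and computes the ratio. Section 5 compares with the reduced theory, and Section 6 lists what remains open.

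## 2 Complex Ginzburg–Landau Equation with Mean-Field Coupling

### 2.1 Model and parameters

We consider the model of [1],

$$\partial_tW=(1-i\omega)W-\gamma|W|^2W+\kappa(\langle W\rangle-W)+\epsilon\Delta W, \tag{1}$$

with $\gamma=1+iC_2$ and $\kappa=K(1+iC_1)$. The domain is an interval or a box $D=(0,1)\times D'$ with Neumann conditions. Brackets denote spatial means and $\|\cdot\|$ the supremum norm. A *locked state* is a solution $W=e^{i\Omega t}w(x)$.

Fix $C_2>1/\sqrt3$; the case $C_2<-1/\sqrt3$ follows by conjugation. Put $\alpha=e^{-i\pi/3}$ and

$$K_0=\frac{\sqrt3C_2-1}{2},\qquad \chi=K_0-1,\qquad \nu=2K_0+2,\qquad \tau=\frac{\sqrt3-C_2}{\nu}. \tag{2}$$

The cluster singularity lies at $\kappa_0=\gamma\alpha^2$ [3, 4], and $\operatorname{Re}\kappa_0=K_0>0$. We measure the distance from it by

$$b=\bar\alpha(1+\kappa/\gamma)-1=\alpha(\kappa/\kappa_0-1).$$

For small $b$, the Benjamin–Feir unstable region is $|1+b|<1$. We work in the larger region $\operatorname{Re}b<-(\operatorname{Im}b)^2/6$, with the coordinates $\delta>0$ and $s\in(-1,1)$ given by

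$$\delta^2=\frac{\chi(\operatorname{Im}b)^2/3-2\operatorname{Re}b}{K_0},\qquad s=\frac{\operatorname{Im}b}{\sqrt3\,\delta}. \tag{3}$$

Heterogeneity and diffusion are written as

$$\omega=\frac{|\gamma|^2\delta^3}{\sqrt3+C_2}\,g(x_1),\qquad \ell^2=\frac{\nu\epsilon}{|\gamma|^2\delta^2}, \tag{4}$$

where $g\in C^2[0,1]$ satisfies either $g\equiv0$ or $g'>0$. The length $\ell$ is the interface width.

### 2.2 Results

For $H=h^2>0$ and $\xi\in(0,1)$, let $v_0(x)$ be the root of

$$v^3-Hv=g(x)-g(\xi)$$

with $|v|\ge h$ and the sign of $x-\xi$. The leading-order pattern is determined by

$$\langle v_0\rangle=s,\qquad H+\chi\langle v_0^2\rangle=K_0. \tag{5}$$

For $g\equiv0$, the solution is $H=1$ and $1-\xi=(1+s)/2$. We show below that (5) has at most one solution, and that it has one whenever $g$ is small in $C^2$.

With $y=x_1/\ell$, $y_0=\xi/\ell$ and $U(y)=h\tanh(hy/\sqrt2)$, define

$$\hat v(y)=U(y-y_0)+v_0(\ell y)-h\operatorname{sgn}(y-y_0).$$

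**Theorem 1 (stable bimodal patterns).** *Let $(H_0,\xi_0)$ solve (5). There is $\delta_0>0$ such that, for all $0<\delta,\ell<\delta_0$, Eq. (1) has a locked state depending only on $x_1$, with*

$$|W|=1+\tfrac\delta2(\hat v-s)+O(\delta^2+\delta\ell),\qquad (H,\xi)=(H_0,\xi_0)+O(\delta+\ell).$$

*It is exponentially stable, up to a phase shift, against all small perturbations in $C(\bar D)$.*

The high-amplitude fraction is thus $\rho=1-\xi$. No relation between $\delta$ and $\ell$ is required, so we may let $\epsilon\to0$ at fixed coupling.

For $\epsilon=0$, we call a cluster *transversally unstable* if the Jacobian of one of its oscillators, at fixed mean field, has an eigenvalue with positive real part.

**Theorem 2 (selection).** *Let $\omega\equiv0$. There is $\theta>0$, depending only on $C_2$, with the following property. For $|s|<1$ and small $\delta$, there is a number*

$$\rho_*=\frac{1+s}{2}-\frac\delta2\Big(E-\frac{s^2J}{2K_0}\Big)+O(\delta^2), \tag{6}$$

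$$E=\frac{9-\sqrt3\tau}{15}+\frac{K_0}{2}-\frac{3+K_0}{2}s^2,\qquad J=2\chi E-1-2\chi(1-s^2),$$

*such that the following hold for any locked states $w_n$ with $\epsilon_n\to0$ and $\|w_n-1\|\le\theta$.*

*(a) Suppose $w_n$ converges in $L^1(D)$ to a two-cluster state in which neither cluster is transversally unstable. Then the high-amplitude cluster has volume fraction $\rho_*$. This holds in every dimension.*

*(b) Let $D$ be an interval, and suppose no $w_n$ has an eigenvalue with positive real part. Then $(w_n)$ is precompact in $L^1$, and every limit is either synchronous or a two-cluster state of ratio $\rho_*$. If $|1+b|<1$, only the second case occurs.*

*The ratio of the patterns in Theorem 1 tends to $\rho_*$ as $\epsilon\to0$.*

Constants may depend on $C_2$, $s$, $g$ and $D$. They are locally uniform in $s$.

## 3 Bimodal Patterns in the Heterogeneous Medium

### 3.1 An exact change of variables

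Write a locked state near synchrony, up to a constant phase, as $w=r(1+\alpha\zeta)$ with $\zeta=p+iq$ and $r$ near 1. Set

$$m=\langle\zeta\rangle,\qquad a=\frac{1-\kappa-i\Omega}{\gamma r^2},\qquad f=\frac{\kappa(1+\alpha m)}{\gamma r^2},$$

$$b_0=\alpha(a+f-1),\qquad b_1=\alpha^2a+i\sqrt3 .$$

Averaging (1) shows that $\Omega$ is near $-C_2$. Hence $\alpha^2a\approx-i\sqrt3$ and $\alpha f\approx-1$. We can therefore choose $r$ so that $b_1$ is real, and then the phase so that $b_0$ is real.

With $\eta=-\gamma\alpha=-\frac\nu2(1-i\tau)$, Eq. (1) becomes

$$\epsilon\Delta\zeta+\eta r^2G(\zeta)-i\omega(\bar\alpha+\zeta)=0, \tag{7}$$

where $G=\alpha[(a-|1+\alpha\zeta|^2)(1+\alpha\zeta)+f]$. Expanding gives exactly

$$G=b_0+b_1\zeta+2iq+i\sqrt3p^2+2ipq+(i\sqrt3-2)q^2+\bar\alpha|\zeta|^2\zeta. \tag{8}$$

The definitions of $a$ and $f$ are equivalent to

$$\frac{1-i\Omega}{r^2}=\gamma(1+\bar\alpha b_0+mZ),\qquad b=\alpha(r^2Z-1),\qquad Z=\frac{1+\bar\alpha b_1-b_0}{1+\alpha m}. \tag{9}$$

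The first relation defines $r$ and $\Omega$. The second is the self-consistency condition.

Let $m=m_1+im_2$, and suppose $m_1=O(d)$, $m_2,b_1=O(d^2)$ and $b_0=O(d^3)$ for a small number $d$. Up to $O(d^4)$,

$$\alpha Z=\alpha+b_1-\alpha b_0+\bar\alpha m-m^2+\alpha m^3-\alpha b_1m,$$

$$r^{-2}=1+m_1-C_2m_2-\tfrac\nu2m_1^2-\nu\tau m_1m_2+K_0(m_1^3-b_1m_1-b_0).$$

With $S=m_2/\sqrt3+m_1^2/2$, this yields

$$\begin{aligned}
\operatorname{Im}b/\sqrt3&=m_1-K_0m_2/\sqrt3-\tfrac12(3+K_0)m_1^2+O(d^3),\\
\operatorname{Re}b&=b_1+\chi S+\tfrac\chi2b_0+m_1\big(\tfrac\chi2b_1-b_1-2\chi S\big)+O(d^4).
\end{aligned}\tag{10}$$

Now set

$$\zeta=\delta v+\delta^2(\tau+i)z,\qquad b_1=-\delta^2H/2,\qquad b_0=-\delta^3\mu/2,$$

with $v,z$ real, and let $\varkappa=\delta^2(1+\tau^2)/4$. Divide (7) by $\eta$, and take the real part and the combination $\operatorname{Im}-\tau\operatorname{Re}$. On $0<y<1/\ell$ we obtain

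$$v''+Hv-v^3+\mu+g(\ell y)=\delta R_1,\qquad -\varkappa z''+z+\tfrac{\sqrt3}2v^2=\delta R_2. \tag{11}$$

By (3) and (10), self-consistency reads

$$\langle v\rangle-s=\delta R_3,\qquad H-\tfrac{2\chi}{\sqrt3}\langle z\rangle-K_0=\delta R_4. \tag{12}$$

Nothing has been discarded. The $R_j$ are smooth functions of $\delta,s,H,\mu,g,v,z,\langle v\rangle,\langle z\rangle$, and they contain no derivatives.

### 3.2 The limit problem

Since $v_0^2\ge H$ and $1+\chi=K_0$, the Cauchy–Schwarz inequality gives

$$\mathcal Q[V]:=\langle(3v_0^2-H)|V|^2\rangle+2\chi|\langle v_0V\rangle|^2\ge2\min(1,K_0)\langle v_0^2|V|^2\rangle. \tag{13}$$

*Nondegeneracy.* A null vector $(\dot H,\dot\xi)$ of the Jacobian of (5) satisfies

$$(3v_0^2-H)\dot v=\dot Hv_0-g'(\xi)\dot\xi,\qquad \langle\dot v\rangle=2h\dot\xi,\qquad \dot H=-2\chi\langle v_0\dot v\rangle .$$

Thus $\mathcal Q[\dot v]=-2hg'(\xi)\dot\xi^2\le0$, so $\dot v$, $\dot\xi$ and $\dot H$ vanish. In particular, the solution for $g\equiv0$ persists for small $g$.

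*Uniqueness.* The polynomial $\Phi(t)=t^4/4-Ht^2/2-(g(x)-g(\xi))t$ satisfies

$$\Phi(t)-\Phi(v_0)=\tfrac14(t^2-v_0^2)^2+\tfrac12(v_0^2-H)(t-v_0)^2\ge\tfrac14(t^2-v_0^2)^2 .$$

Insert a second solution $t=\tilde v_0$, add the inequality with the roles exchanged, and average. This gives

$$-\chi\langle v_0^2-\tilde v_0^2\rangle^2\ge\langle(v_0^2-\tilde v_0^2)^2\rangle .$$

Since $\chi>-1$, we get $|v_0|=|\tilde v_0|$. Equations (5) then force equal $H$ and equal $\xi$.

### 3.3 Existence

The operator $\mathcal A=-\partial_y^2+3U^2-H$ is nonnegative on $L^2(\mathbb R)$. Its kernel is spanned by $U'$, and its essential spectrum is $[2H,\infty)$.

**Lemma 3.** *Let $(H,\xi)$ range over a compact set, and $\lambda$ over a bounded subset of $\operatorname{Re}\lambda\ge0$. Let $\ell$ and $\|v-\hat v\|$ be small. Suppose $\phi$ satisfies Neumann conditions and*

$$\lambda\phi-\phi''+(3v^2-H)\phi+A\beta=F,\qquad\phi(y_0)=0,$$

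*where either $\beta=U'(\cdot-y_0)$, or $\beta=1$ and $\lambda=0$. Then $|A|+\|\phi\|\le C\|F\|$. The same holds for bounded functions on $\mathbb R$, with $\hat v=U$.*

*Proof.* Otherwise there is a sequence with $|A|+\|\phi\|=1$ along which $\ell$, $\|v-\hat v\|$ and $\|F\|$ tend to zero. Centering at $y_0$ gives a bounded limit with $(\lambda+\mathcal A)\phi=-A\beta$ and $\phi(0)=0$.

If $\beta=1$, testing with $U'$ gives $A=0$. So in both cases the right side is $-AU'$, and $\phi$ decays exponentially. Its component orthogonal to $U'$ is annihilated by $\lambda+\mathcal A$, and hence vanishes. Then $\phi(0)=0$ gives $\phi=0$ and $A=0$.

Outside a fixed window around $y_0$ we have $3v^2-H\ge H$. The maximum principle for $|\phi|$ therefore upgrades local convergence to $\|\phi\|\to0$, a contradiction. ∎

Fix $(H,\xi)$ near $(H_0,\xi_0)$. The Neumann inverse of $1-\varkappa\partial_y^2$ has norm one. By contraction, the second equation in (11) determines $z$ as a smooth function of $(v,\mu)$, with uniform bounds.

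The profile $\hat v$ solves the first equation with $\delta=0$ and $\mu=-g(\xi)$, up to $O(\ell)$. Indeed, the cross terms between its inner and outer parts are $O(\ell|y-y_0|e^{-c|y-y_0|})$. An $O(\ell)$ correction near the endpoints restores the Neumann conditions.

Put $v=\hat v+\phi$ and $\mu=-g(\xi)-A$, with $\phi(y_0)=0$. Then

$$-\phi''+(3\hat v^2-H)\phi+A=O(\ell)+O(\phi^2)-\delta R_1 .$$

The linear problem has Fredholm index zero, so Lemma 3 makes it uniformly invertible. Contraction gives $(\phi,A)=O(\delta+\ell)$, depending continuously on $(H,\xi)$.

Averaging the $z$-equation gives $\langle z\rangle=-\frac{\sqrt3}2\langle v^2\rangle+O(\delta)$. Thus (12) differs from (5) by a continuous term of size $O(\delta+\ell)$. Nondegeneracy and Brouwer's theorem give a solution within $O(\delta+\ell)$ of $(H_0,\xi_0)$. The formula for $|W|$ follows from $r=1-\delta s/2+O(\delta^2)$.

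We also need the estimate

$$|v'|+|z'|+|v''|+\delta|z''|\le C\mathcal E,\qquad \mathcal E=\ell\|g'\|+e^{-c|y-y_0|}. \tag{14}$$

To obtain it, differentiate (11). The pair $(v',z')$ vanishes at the endpoints and solves a system that is triangular up to $O(\delta)$, with source $O(\ell\|g'\|)$. Interpolation bounds $v'$, and the maximum principle bounds $z'$. Outside a fixed window, both diagonal coefficients are bounded below by a positive constant. Comparing $|v'|$ with a multiple of $\mathcal E$, and $|z'|$ with a larger multiple, gives the first two bounds. The equations then bound $v'''$ and $\delta^2z'''$ by $C\mathcal E$, and interpolation gives the other two.

### 3.4 Stability

In the rotating frame, perturbations $\varphi$ of $\zeta$ evolve under

$$\mathcal L\varphi=\epsilon\Delta\varphi+\eta r^2G'(\zeta)\varphi-i\omega\varphi+\kappa\langle\varphi\rangle .$$

This operator has compact resolvent and the phase mode $\varphi_0=i(\bar\alpha+\zeta)$. A circle of equilibria is exponentially stable with asymptotic phase if zero is an algebraically simple eigenvalue and the remaining spectrum has negative real part [15, §5.1]. It therefore suffices to exclude eigenvalues with nonnegative real part on the quotient by $\varphi_0$.

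We first treat perturbations depending only on $x_1$. Write $\varphi=\delta V+\delta^2(\tau+i)Y$. The $V$-component of $\varphi_0$ has nonzero mean, because $\tau+\sqrt3>0$. The quotient problem is thus

$$\Lambda\varphi=\mathcal L\varphi+\delta^2\vartheta\varphi_0,\qquad\langle V\rangle=0,\qquad\Lambda=|\gamma|^2\delta^2\lambda/\nu,$$

with an unknown constant $\vartheta$. We separate the two real components before allowing $\lambda,V,Y,\vartheta$ to be complex. Assume $\operatorname{Re}\lambda\ge0$.

**The equations.** Linearizing (11) at fixed mean field gives

$$\mathcal M_\lambda(V,Y)=\big(\lambda V-V''+(3v^2-H)V,\ \ \varkappa(\lambda Y-Y'')+Y+\sqrt3vV\big)+\delta\mathcal B(V,Y),$$

where $\mathcal B$ is a bounded multiplication operator. Using $\operatorname{Re}(i/\eta)=-\chi/(\sqrt3|\gamma|^2)$, the eigenvalue problem becomes

$$\mathcal M_\lambda(V,Y)=\Big(M+\frac{2\chi\vartheta}{\sqrt3|\gamma|^2}v+O(\delta|\vartheta|),\ \ O(|\langle Y\rangle|+|\vartheta|)\Big). \tag{15}$$

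The constant $M$ collects the spatially uniform terms.

Put $\Gamma=\langle vV\rangle$ and $N=\langle|V|\rangle+\langle|Y|\rangle+|\vartheta|$. Averaging the unseparated equation gives

$$(\Lambda+\nu-\kappa_0)(\tau+i)\langle Y\rangle=-\sqrt3\nu(\tau+i)\Gamma+i\bar\alpha\vartheta+O(\delta N).$$

Multiply by $\alpha$ and use $\alpha(\tau+i)=(\sqrt3+C_2+2iK_0)/\nu$. The two components give

$$(\Lambda+2)\langle Y\rangle=-\sqrt3\nu\Gamma+O(\delta N),\qquad \vartheta=-\sqrt3|\gamma|^2\Gamma+O\Big(\frac{|\Lambda\Gamma|}{|\Lambda+2|}\Big)+O(\delta N). \tag{16}$$

By (16) and the maximum principle in the second row of (15), $\|Y\|+|\vartheta|\le C\|V\|$. Averaging the first row gives $|M|\le C\|V\|$. Hence $\|\lambda V-V''\|\le C\|V\|$, so $\lambda$ is bounded uniformly in $\delta$ and $\ell$.

**The interface mode.** Let $\psi=\psi_0(\sqrt\ell\,(y-y_0))$, where $\psi_0$ is smooth, compactly supported and equal to 1 near zero. Put $(P_1,P_2)=\psi\,(v',z')$. Differentiating (11) and using (14) gives, as $\delta,\ell\to0$,

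$$\mathcal M_\lambda(P_1,P_2)=\lambda(P_1,\varkappa P_2)+\big(\ell\psi g'+o(\ell),\ O(\ell)\big). \tag{17}$$

If $g\equiv0$, the last bracket is $O(e^{-c/\sqrt\ell})$.

We have $P_1=U'(\cdot-y_0)+o(1)$ uniformly. Lemma 3 for the first row and the maximum principle for the second therefore show that, whenever $\tilde V(y_0)=0$,

$$|A|+\|\tilde V\|+\|\tilde Y\|\le C\,\|\mathcal M_\lambda(\tilde V,\tilde Y)+A(P_1,\varkappa P_2)\|. \tag{18}$$

Decompose

$$(V,Y)=\frac\Xi\ell(P_1,P_2)+(\tilde V,\tilde Y),\qquad\tilde V(y_0)=0,\qquad A=\frac{\lambda\Xi}{\ell}.$$

By (15), (17) and (18), we may normalize

$$|\Xi|+|M|+|\vartheta|+|\langle Y\rangle|=1,$$

and then $A,\tilde V,\tilde Y$ are bounded. So is $N$, since $\int(|P_1|+|P_2|)\,dy\le C$.

**The limit.** Suppose such eigenvalues exist along a sequence $\delta,\ell\to0$. Pass to a subsequence on which all scalars converge. Since $\Lambda\to0$, (16) gives $\vartheta=-\sqrt3|\gamma|^2\Gamma$ and $\langle Y\rangle=-\sqrt3\nu\Gamma/2$ in the limit.

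At a fixed $x\ne\xi$, the first row converges to an equation on $\mathbb R$ with constant coefficients, whose only bounded solution is constant. Hence $\tilde V(x/\ell)\to V_0(x)$, where

$$(\lambda+3v_0^2-H)V_0=M-2\chi\Gamma v_0. \tag{19}$$

Integration by parts gives $\int P_1\,dy\to2h$ and $\int vP_1\,dy\to0$. Therefore

$$\langle V_0\rangle=-2h\Xi,\qquad\Gamma=\langle v_0V_0\rangle .$$

If $\Xi\ne0$, the limit of $\lambda=\ell A/\Xi$ is zero. Near the interface, $\tilde V$ then converges to a bounded solution of

$$\mathcal A\phi+AU'=M-g'(\xi)\Xi-2\chi\Gamma U .$$

Testing with $U'$ gives

$$A\int U'^2dy=2h\big(M-g'(\xi)\Xi\big). \tag{20}$$

Since $\operatorname{Re}(A\bar\Xi)\ge0$, it follows that $\operatorname{Re}(M\bar\Xi)\ge0$. This inequality also holds if $\Xi=0$.

Multiplying (19) by $\bar V_0$ and averaging now yields

$$\operatorname{Re}\lambda\,\langle|V_0|^2\rangle+\mathcal Q[V_0]=-2h\operatorname{Re}(M\bar\Xi)\le0 .$$

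By (13), $V_0=0$. Then $\Xi,\Gamma,M,\vartheta$ and $\langle Y\rangle$ all vanish, contradicting the normalization.

**Transverse modes.** A cosine mode on $D'$ with wavenumber $k\neq0$ has zero mean. It therefore solves $\mathcal M_{\lambda'}(V,Y)=0$ with $\lambda'=\lambda+\ell^2k^2$, so $\operatorname{Re}\lambda'\ge c\ell^2$. As before, $\lambda'$ is bounded. By (18) we can normalize $\Xi=1$, so that $A=\lambda'/\ell$.

If $g\equiv0$, then (17) and (18) give $\lambda'=O(e^{-c/\sqrt\ell})$, which is impossible. If $g'>0$, then (20) with $M=0$ gives a negative limit for $A$, although $\operatorname{Re}A\ge0$. This proves Theorem 1. ∎

## 4 Pattern Selection Mechanism

From now on $\omega\equiv0$. After rescaling space by $\sqrt\epsilon/r$, Eq. (7) reads

$$\Delta\zeta+\eta G(\zeta)=0. \tag{21}$$

We extend solutions to the whole space by even reflection. Both $b_0$ and $b_1$ are $O(\theta+|b|)$.

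### 4.1 A hidden order structure

Use the coordinates $u_{1,2}=p-\tau q\pm q$, and order vectors componentwise. At $\zeta=b_0=b_1=0$, the Jacobian of $\eta G$ is

$$\frac\nu2\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.$$

Its off-diagonal entries remain positive in a fixed neighborhood. Since the diffusion is scalar, (21) is a cooperative system there. Moreover, the vector $-\eta$ has the positive components $\frac\nu2(1+\tau^2\mp\tau)$.

The equation $\operatorname{Im}G=0$ defines an increasing curve $\zeta(p)=p+iq(p)$, with

$$q=-\tfrac{\sqrt3}2p^2+\tfrac{\sqrt3}4p^3+O(p^4+|b_1|p^2). \tag{22}$$

Along this curve,

$$\eta G=(B(p)-b_0)(-\eta),\qquad B(p)=-b_1p-p^3/2+O(p^4).$$

Multiple equilibria require $b_1=-d^2/2<0$. In that case $B$ has two decreasing outer branches and an increasing middle branch. Differentiating along the curve shows that the leading eigenvalue of the Jacobian has the sign of $B'$. The transversally unstable equilibria are thus exactly those with $B'>0$.

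*Every entire solution in this neighborhood lies between the lowest and highest equilibria.* To see this, raise the constant $\zeta(p)$ from below until it touches the solution in one component, passing to a limit of translates if necessary. Cooperativity gives $B(p)\le b_0$ at contact, so $p$ is at least the lowest root. The upper bound is symmetric.

### 4.2 The stationary front

**Lemma 4.** *For small $\delta$ and $H\in[\frac12,2]$, Eq. (21) with $b_1=-\delta^2H/2$ has a front $\zeta^M$ on $\mathbb R$ joining the outer equilibria. It occurs at $b_0=b_0^M=-\delta^3\mu_M/2$, where*

$$\mu_M=-\frac{9+4\sqrt3\tau}{30}\,\delta H^2+O(\delta^2),\qquad\partial_H\mu_M=O(\delta). \tag{23}$$

*Proof.* Apply the contraction of Section 3.3 to (11) on $\mathbb R$, with $g=0$, $r=1$ and $\hat v=U$. It gives $v-U=O(\delta)$ and $\mu_M=O(\delta)$, with the same bounds for their $H$-derivatives. Estimate (14) holds as before. Thus the solution converges to the outer equilibria, and $z=-\frac{\sqrt3}2v^2+O(\delta)$.

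Let $u=p/\delta=v+\delta\tau z$. The real part of (8) gives

$$v''=u^3-Hu-\mu-\delta(4z^2+\sqrt3u^2z)+O(\delta^2)=u^3-Hu-\mu-\tfrac32\delta u^4+O(\delta^2).$$

Multiply by $u'$ and integrate. The right side gives $-2h\mu-\frac35\delta h^5+O(\delta^2)$. The left side gives

$$-\delta\tau\int v'''z\,dy=\frac{\sqrt3}{2}\delta\tau\int_{-h}^h(3v^2-H)v^2\,dv+O(\delta^2)=\frac{4\sqrt3}{15}\delta\tau h^5+O(\delta^2).$$

Equating the two proves (23). ∎

### 4.3 Only the balanced state survives

Assume the hypotheses of Theorem 2(a). The parameters of $\zeta_n$ converge to some $(b_0,b_1)$, and the cluster values $\zeta_-<\zeta_+$ lie on the outer branches. Let $\zeta^M$ be any front from Lemma 4 with this $b_1$. We claim that $b_0=b_0^M$.

Suppose $b_0<b_0^M$. By Section 4.1,

$$\zeta^M\le\zeta^M(+\infty)<\zeta_+ ,$$

and for large $n$ the solution $\zeta_n$ exceeds $\zeta^M(-\infty)$ everywhere by a fixed positive vector.

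For a center $y_1$, define

$$\Psi(y)=\zeta^M(R-\varrho),\qquad\varrho=(1+|y-y_1|^2)^{1/2}.$$

Its residual in (21) at $b_0^M$ is

$$-(\zeta^M)''\varrho^{-2}-(\zeta^M)'\Delta\varrho=O(1/R)$$

uniformly, by the exponential decay of the derivatives. Replacing $b_0^M$ by $b_0$ adds the positive vector $(b_0^M-b_0)(-\eta)$. For a fixed large $R$, the function $\Psi$ is therefore a strict subsolution of the equation for $\zeta_n$, for all large $n$.

Both clusters contain arbitrarily large balls, in rescaled units, on which $\zeta_n$ approaches the cluster value uniformly. Indeed, $L^1$ convergence and continuity of translations make the mean deviation on a ball of fixed rescaled radius tend to zero, on average over centers in the cluster. The uniform gradient bound for (21) then gives uniform closeness on a suitable ball.

Choose $y_1$ at the center of a sufficiently large ball in the high cluster. Then $\Psi<\zeta_n$ everywhere. Now move $y_1$ continuously. Contact cannot occur at infinity, where there is a fixed gap. It cannot occur at a finite point either, since cooperativity there would contradict the strict subsolution inequality.

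Thus $\Psi<\zeta_n$ for every center, which gives $\zeta_n>\zeta^M(R-1)$ everywhere. For large $R$, this excludes the low cluster. The case $b_0>b_0^M$ is symmetric, and the claim follows.

### 4.4 The selected ratio

Apply the claim with $(\delta,H)$ in Lemma 4 replaced by $(d,1)$. Then $b_0=O(d^4)$, and (23) gives

$$p_\pm=\pm d+E_0d^2+O(d^3),\qquad E_0=(9-\sqrt3\tau)/15 .$$

Let $\sigma=2\rho-1$. From $m=\rho\zeta_++(1-\rho)\zeta_-$ and (22),

$$m_1=\sigma d+E_0d^2+O(d^3),\qquad S=-\tfrac12(1-\sigma^2)d^2+\tfrac14\sigma d^3+O(d^4).$$

Inserting these into (10) gives

$$\operatorname{Im}b/\sqrt3=\sigma d+Ed^2+O(d^3),$$

$$-2\operatorname{Re}b=(K_0-\chi\sigma^2)d^2-\big[1+2\chi(1-\sigma^2)\big]\sigma d^3+O(d^4).$$

Here $E$, and $J$ below, are evaluated at $\sigma$. By (3),

$$\delta=d+\frac{\sigma J}{2K_0}d^2+O(d^3),\qquad s=\sigma+\Big(E-\frac{\sigma^2J}{2K_0}\Big)d+O(d^2).$$

Inverting these relations gives (6).

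It remains to show that $\rho$ is determined exactly. Apply the claim again with the actual $\delta$ and $H=d^2/\delta^2=1+O(\delta)$. Then $\mu=\mu_M(H,\delta)$, and (12) becomes

$$\sigma\sqrt H=s+O(\delta),\qquad K_0(H-1)=O(\delta).$$

By (23), the remainders are $O(\delta)$ in $C^1$ as functions of $(H,\sigma)$. This system has exactly one solution near $(1,s)$, which defines $\rho_*$. Part (a) is proved.

By (14), the patterns of Theorem 1 have uniformly bounded variation. At fixed $\delta$, each of their limits has one jump between the two outer equilibria. Part (a) therefore applies to them.

### 4.5 Stable states on an interval

**Structure of solutions.** In one dimension, (21) is a reversible ODE in $\mathbb R^4$. At the singularity, its linearization has a double zero eigenvalue and the eigenvalues $\pm\sqrt\nu$. By the reversible center-manifold theorem with parameters [16], all uniformly small solutions lie on a two-dimensional invariant graph over $(X,X')$, where $X=p-\tau q$.

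On this graph, $q'$ is odd in $X'$ and has small gradient. Hence $|q'|\le|X'|/2$. A nonconstant solution is therefore even about every zero of $X'$. It consists of $j\ge1$ laps of equal length $L$, on each of which both components $u_{1,2}$ are strictly monotone in the same direction.

**Two or more laps imply instability.** On one lap, the cooperative operator $\mathcal J=\partial_y^2+\eta G'(\zeta)$ has principal Dirichlet eigenvalue zero, with eigenfunction $\pm\zeta'$. Its principal eigenvalues for Neumann–Dirichlet and for Neumann conditions thus satisfy

$$0<\lambda_{ND}<\lambda_{NN}=O(\theta+|b|).$$

The last bound follows by applying $\mathcal J$ to the constant vector $(1,1)$.

For $j=2$, reflect the Neumann–Dirichlet eigenfunction oddly about $L$. This gives an unstable Neumann eigenfunction with zero mean.

For $j\ge3$, consider the Floquet multipliers of $\mathcal J\phi=\lambda\phi$ over the period $2L$, for $0\le\lambda\le\lambda_{NN}$. The coefficients are uniformly close to those at the singularity. By roughness of exponential dichotomies [17], two Floquet exponents have real parts near $\pm\sqrt\nu$ and stay separated from the other two. By reversibility, the other two multipliers are reciprocal. Their sum is real and continuous in $\lambda$, and equals $-2$ at $\lambda_{ND}$ and $2$ at $\lambda_{NN}$.

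For some $\lambda>0$ there is therefore a solution with

$$\phi(y+2L)=e^{2\pi i/j}\phi(y).$$

The function $\phi(y)+\phi(-y)$ is nonzero, since its two terms have different multipliers. It is even, is $2jL$-periodic, and has zero mean. Hence it satisfies Neumann conditions on $(0,jL)$.

In both cases the mean-field term vanishes on the eigenfunction, so the instability is one of the full equation (1).

**Passage to the limit.** The states in Theorem 2(b) are thus constant or monotone. Helly's theorem gives precompactness, and every limit takes values among the equilibria of (21).

A limit of nonconstant states cannot take a transversally unstable value on an interval. Otherwise $\mathcal J$ would be uniformly close, on arbitrarily long intervals, to a constant-coefficient operator with a positive leading reaction eigenvalue. Its principal Dirichlet eigenvalue would then be positive, whereas it is zero on the whole lap.

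A nonconstant limit therefore satisfies the hypotheses of part (a), and a constant limit is synchronous. If $|1+b|<1$, synchrony is transversally unstable. It is then excluded as a limit of nonconstant states, and it is itself unstable for small $\epsilon$. This proves Theorem 2. ∎

## 5 Discussion

**Comparison with the reduced theory.** For $\delta=0$ and $g\equiv0$, Eqs. (11) and (12) describe the steady states of the cubic model in [1], with their variable $u$ proportional to $v-s$. The ratio of its cubic coefficients is $C/B=\chi$. At $C_2=2$ this equals $(2\sqrt3-3)/2$, in agreement with [1, 4].

The Lyapunov functional of that model is

$$\Big\langle\tfrac12v'^2+\tfrac14(v^2-1)^2\Big\rangle+\tfrac\chi4\big(\langle v^2\rangle-1\big)^2,\qquad\langle v\rangle=s .$$

Without the gradient term it is minimized by $v=\pm1$, which gives $\rho=(1+s)/2$. In the notation of [1], the gradient identity requires the term $-\frac C4\langle u^2\rangle^2$, where $-\frac C2\langle u^2\rangle^2$ is printed.

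The second term of (6) is beyond the cubic model and persists as $\epsilon\to0$. Part of it comes from diffusion of the slaved variable $z$ inside the front, through the $\tau$-term in (23). For $C_2=2$ and $s=0$, formula (6) gives $\rho_*\approx\frac12-0.61\,\delta$, whereas the cubic model gives $\frac12$.

**The role of heterogeneity.** The profile $g$ is the quantile function of the scaled frequency distribution. Equations (5) thus determine the leading-order ratio from that distribution. As for scalar layers in inhomogeneous media [18], the interface lies where the two local states balance.

The scaled heterogeneity need not be small. Take $s=0$ and $g=g_0(2x_1-1)$ with $g_0>0$. Uniqueness and symmetry force $\xi=\frac12$. The function $H+\chi\langle v_0^2\rangle$ has $H$-derivative at least $\min(1,K_0)$, and it tends to $\frac35\chi g_0^{2/3}$ as $H\to0$. Hence (5) is solvable exactly when

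$$\tfrac35\chi g_0^{2/3}<K_0 .$$

For $C_2\le\sqrt3$, Theorem 1 applies to every $g_0$. For larger shear, the leading-order amplitude gap closes at this explicit threshold.

## 6 Conclusion & Outlook

Near the cluster singularity, ratio selection is a property of the full mean-field CGLE. A comparison principle forces the mean field to the value at which a front is stationary, and self-consistency then fixes the ratio. The resulting planar pattern is stable, with or without a frequency gradient.

The results are local in parameter space. They do not cover the large amplitude contrasts or the site-wise random frequencies simulated in [1]. In two or more dimensions, Theorem 2(a) allows interfaces of any shape, but we have proved stability only for planar ones and have not excluded stable patterns without an $L^1$ limit. Convergence to the selected ratio from distant initial data also remains open.
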